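\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Grass}{Grass}

\title[Hodge-Riemann Relations in the Semipositive and Nef Cases]{Hodge-Riemann Relations for Schur Classes\\ in the Semipositive and Nef Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
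\keywords{14C17, 32J27, 52A40, 05E05}

\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for a Schur polynomial of nef classes on a compact K\"ahler manifold to have the Hodge-Riemann property in bidegree $(1,1)$. For semipositive forms on a vector space the condition involves only ranks. We also describe the kernel when the property fails, and give a criterion valid for every dually Lorentzian polynomial.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $d\ge2$. A class $\Omega\in H^{d-2,d-2}_\R(X)$ has the \emph{Hodge-Riemann property} if
$$Q_\Omega:H^{1,1}_\R(X)\to\R,\qquad \alpha\mapsto\int_X\alpha^2\,\Omega$$
has signature $(1,h^{1,1}-1)$. In the \emph{linear case} of this definition, $\Omega$ is a form on a $d$-dimensional complex vector space $E$ and $\alpha$ ranges over $\bigwedge^{1,1}_\R E^*$.

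Products of strictly positive $(1,1)$-forms, or of K\"ahler classes, have this property by Alexandrov \cite{Al} and Gromov \cite{Gr}. Ross and Toma \cite{RT2} proved the same for the Schur polynomials
$$s_\lambda(\omega)=\det(c_{\lambda_i+j-i}).$$
Here $c_k$ is the $k$-th elementary symmetric polynomial in strictly positive forms or K\"ahler classes $\omega_1,\ldots,\omega_e$, and $\lambda$ is a partition of $d-2$ with $\lambda_1\le e$.

In this paper we determine exactly how far the positivity hypothesis of their theorem can be relaxed. When the $\omega_i$ are only semipositive or nef, $Q_{s_\lambda(\omega)}$ still has at most one positive eigenvalue. The issue is its kernel, which we write as $\ker s_\lambda(\omega)$.

For a product of semipositive forms, the kernel vanishes if and only if any $k\ge1$ of the factors have a sum of rank at least $k+2$ \cite{Pa,HX1}. Schur polynomials meet a second obstruction, which depends on their coefficients as well as on their monomials. For example, take semipositive forms $\omega_1,\omega_2$ of rank two on $\C^4$ with strictly positive sum. Then $\omega_1^2+2\omega_1\omega_2+\omega_2^2$ has the Hodge-Riemann property, whereas $s_{(1,1)}(\omega)=\omega_1^2+\omega_1\omega_2+\omega_2^2$ kills $\omega_1-\omega_2$.

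To state the result, let $\mu_1\le\cdots\le\mu_e$ be the column lengths of $\lambda$ in increasing order, so that $\mu_j=\#\{i:\lambda_i>e-j\}$. Put
$$m_k:=\mu_1+\cdots+\mu_k\quad(0\le k\le e),\qquad r_k:=m_{k-1}+\mu_{k+1}\quad(1\le k<e).$$
For $I\subset[e]:=\{1,\ldots,e\}$ let $\omega_I:=\sum_{i\in I}\omega_i$. Conditions and sums indexed by subsets always refer to non-empty subsets. The numerical dimension $\nd L$ of a nef class $L$ is the largest $k$ with $L^k\neq0$. For a semipositive form it is the rank. We call a proper subset $I\subset[e]$ \emph{small} if $\nd\omega_I\le r_{|I|}$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $e\ge1$ and let $\lambda$ be a partition of $d-2$ with $\lambda_1\le e$.
\begin{enumerate}
\item Let $\omega_1,\ldots,\omega_e$ be non-zero semipositive $(1,1)$-forms on $E$. Then $s_\lambda(\omega)$ has the Hodge-Riemann property if and only if
\begin{itemize}
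\item[(a)] $\rk\omega_I\ge m_{|I|}+2$ for every $I$ with $m_{|I|}>0$, and
\item[(b)] no two distinct small sets have the same cardinality.
\end{itemize}
\item Let $\omega_1,\ldots,\omega_e$ be non-zero nef classes on $X$. Then $s_\lambda(\omega)$ has the Hodge-Riemann property if and only if
\begin{itemize}
\item[(a)] multiplication by $\omega_I^{m_{|I|}}$ is injective on $H^{1,1}_\R(X)$ for every $I$, and
\item[(b)] no two distinct small sets have the same cardinality.
\end{itemize}
\end{enumerate}
\end{theorem}

Excluding zero classes loses nothing, since they can be dropped from the list. For K\"ahler classes (a) is the Hard Lefschetz Theorem and there are no small sets, so we recover \cite[Theorem 1.1]{RT2}.

For instance, let $d\ge3$, $e\ge2$ and $\lambda=(1,\ldots,1)$. The condition in (1) is then that $\sum_j\omega_j$ is strictly positive and that $\sum_{j\ne i}\omega_j$ has rank at most $d-2$ for at most one index $i$.

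Theorem \ref{thm:main} follows from a formula for the kernel. Call $I$ \emph{critical} if $\nd\omega_I=m_{|I|}+1$, and set
$$\cN_I:=\{\alpha\in H^{1,1}_\R(X):\alpha\,\omega_I^{m_{|I|}}=0\}.$$
Put $\cK_I:=\cN_I$ if $I$ is not critical. If $I$ is critical, let $\cK_I\subset\cN_I\oplus\R\omega_I$ be defined by the single equation $\int_X\alpha h\,s_\lambda(\omega)=0$, where $h$ is any K\"ahler class.

\begin{theorem}\label{thm:kernel}
Let $\omega_1,\ldots,\omega_e$ be nef classes on $X$, none of which lies in $\ker s_\lambda(\omega)$. Equivalently, suppose that $\nd\omega_I>m_{|I|}$ for all $I$. Then
$$\ker s_\lambda(\omega)=\sum_I\cK_I+\Span\{\omega_I-\omega_J: I,J\text{ small},\ |I|=|J|\}.$$
\end{theorem}

\subsection*{Outline of the proof}
We write $s_\lambda(\omega)$ as the push-forward from $X\times Y$ of a product of classes $\sum_{j=0}^N\omega_i^jb_i^{N-j}$. Here $Y$ is built from a Schubert variety and the $b_i$ are nef classes on $Y$. The key step, in Section \ref{sec:exchange}, is a summation by parts. It shows that each of these factors may be exchanged for $(\omega_i+b_i)^N$ with a controlled effect on the kernel.

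What remains is a product of nef classes, whose kernel splits into contributions from subsets of the factors (Section \ref{sec:products}). The components on $X$ give the spaces $\cK_I$. The components on $Y$ are computed with alternants, and they give the small sets.

\subsection{Dually Lorentzian polynomials}
Ross, S\"u\ss\ and Wannerer \cite{RSW} extended the theorem of Ross and Toma to all non-zero dually Lorentzian polynomials of K\"ahler classes. Our method applies in this generality. For a polynomial $f$, let $\ord_If$ be the least total degree of one of its monomials in the variables $x_i$, $i\in I$. We will see that $\ord_Is_\lambda=m_{|I|}$.

\begin{theorem}\label{thm:dual}
Let $f\neq0$ be dually Lorentzian of degree $d-2$, and let $\omega_1,\ldots,\omega_e$ be arbitrary nef classes on $X$, with linear span $S$. Put $m(I):=\ord_If$ and let $\cN_I$ be the kernel of $\omega_I^{m(I)}$ on $H^{1,1}_\R(X)$.
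\begin{enumerate}
\item We have $\ker f(\omega)+S=\sum_I\cN_I+S$.
\item The class $f(\omega)$ has the Hodge-Riemann property if and only if every $\cN_I$ is zero and multiplication by $f(\omega)$ is injective on $S$.
\item Suppose $\nd\omega_I\ge m(I)+2$ for all $I$. Then $\ker f(\omega)$ is spanned by the $\cN_I$ and the classes $\ell(\omega)$, where $\ell$ is a linear form such that each monomial of $\ell f$ vanishes at $\omega$.
\end{enumerate}
\end{theorem}

\subsection*{Outline of the proof}
The exchange argument shows that $\ker f(\omega)+S$ depends only on the support of $f$. We may therefore replace $f$ by a polynomial with the same support that comes from the Chow ring of a matroid. This ring takes the place of $Y$.

\subsection*{Comparison with previous work}
Schur classes of ample bundles were treated in \cite{RT1}. Lu and Zheng \cite{LuZ} extended that result to the bidegrees with $H^{p-2,q-2}(X)=0$. They also showed that the class of polynomials in \cite{RSW} cannot be enlarged. Li and Zheng \cite{LiZ}, in their work on nef bundles, obtain Hodge-Riemann relations for Schur classes of K\"ahler bundles. Larson and Stapledon \cite{LS} prove the relations in degree at most one after dividing by the annihilator of a Schur class. We consider only bidegree $(1,1)$ and the split case, and there we identify this annihilator.

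For products, the kernel was determined for polytopes by Shenfeld and van Handel \cite{SvH}, whose notion of a critical set we adapt. The problem for nef classes was studied by Hu and Xiao \cite{HX1,HX2}. The closest result to ours is the decoupling theorem of Hu \cite{Hu}, which is Proposition \ref{prop:product} for supercritical collections. Hu credits a related injectivity criterion to Li and Zheng. We need critical collections too, so we include a proof. As in \cite{Hu}, the ideas for it come from \cite{AHL,CKS}.

Realizing Schur polynomials on products of projective spaces is an idea of Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS}. To our knowledge the exchange argument and the obstruction (b) are new.

\section{Preliminaries}

\subsection{Lorentzian spaces}
We use Lorentzian polynomials in the sense of \cite{BH}, allowing the zero polynomial. They have non-negative coefficients and M-convex support, and quadratic ones have at most one positive eigenvalue. They are preserved by limits, products, non-negative linear substitutions and derivatives in non-negative directions.

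A homogeneous polynomial $f=\sum f_\beta x^\beta$ is \emph{dually Lorentzian} if
$$f^\vee:=\sum_\beta f_\beta\frac{x^{N-\beta}}{(N-\beta)!},\qquad N-\beta:=(N-\beta_1,\ldots,N-\beta_e),$$
is Lorentzian for one, equivalently every, $N\ge\deg f$. In that case $f(\partial)$ preserves Lorentzian polynomials. Schur polynomials are dually Lorentzian. For both facts see \cite[Theorems 1.2 and 4.5]{RSW}.

\begin{definition}
A \emph{Lorentzian space of degree $d$} is a finite dimensional real vector space $V$ together with a closed convex cone of \emph{nef} vectors having non-empty interior, and a linear form $\int$ on $\Sym^dV$. We require that $\int(\sum t_i\eta_i)^d$ is Lorentzian for every finite list of nef vectors $\eta_i$.
\end{definition}

For $\Gamma\in\Sym^kV$ we write $\Gamma\equiv0$ if $\int\Gamma\Gamma'=0$ for all $\Gamma'\in\Sym^{d-k}V$. We set $\ker\Gamma:=\{z\in V:z\Gamma\equiv0\}$. Numerical dimension, and the words ``kills'' and ``multiple'', refer to this equivalence. If $k=d-2$ we put $Q_\Gamma(z,z'):=\int zz'\Gamma$.

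The product of two Lorentzian spaces is Lorentzian, and the degrees add. Let $f$ be dually Lorentzian of degree $n\le d$ and let the $\omega_i$ be nef. By the result quoted above, $\Gamma\mapsto\int f(\omega)\Gamma$ makes $V$ a Lorentzian space of degree $d-n$. We denote it by $f(\omega)V$.

Suppose $\int\ne0$ and let $h$ be an interior nef vector. The support of $\int(t_0h+\sum t_i\eta_i)^d$ is M-convex. This says that $I\mapsto\nd\eta_I$ is submodular, and that
\begin{equation}\label{eq:rado}
\eta^\beta\not\equiv0\iff \beta(I):=\sum_{i\in I}\beta_i\le\nd\eta_I\ \text{ for all }I
\end{equation}
(see also \cite{HX1,HX2}). In particular, let $L=\sum\eta_i$ and let $\Gamma\not\equiv0$ be a monomial in $L$ and the $\eta_i$. Then
\begin{equation}\label{eq:extend}
L^j\Gamma\not\equiv0\quad\text{whenever }j+\deg\Gamma\le\nd L.
\end{equation}

\begin{lemma}\label{lem:index}
Let $Q$ have at most one positive eigenvalue, and let $v\notin\ker Q$ satisfy $Q(v)\ge0$. If $Q(z,v)=0$ then $Q(z)\le0$. Equality implies $z\in\ker Q+\R v$, and it implies $z\in\ker Q$ if $Q(v)>0$.
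\end{lemma}
\begin{proof}
Modulo its kernel $Q$ has signature $(1,r)$ for some $r$. So $Q$ is negative definite on $v^\perp$ if $Q(v)>0$, and on $v^\perp/\R v$ if $Q(v)=0$.
\end{proof}

\subsection{Powers of a nef class}
The next two lemmas are of a familiar kind, cf.\ \cite{SvH,HX2}. We prove them in the form that we need.

\begin{lemma}\label{lem:factor}
In a Lorentzian polynomial in two groups of variables $u$ and $v$, the part of highest degree in $u$ is a product $p(u)q(v)$ of Lorentzian polynomials.
\end{lemma}
\begin{proof}
This part $P$ is a limit of rescalings, hence Lorentzian. Let $(k,l)$ be its bidegree. We may assume $k,l\ge1$.

Fix a point $(u,v)$ with positive coordinates. Differentiate $k-1$ times along $(u,0)$ and $l-1$ times along $(0,v)$. The result is a bilinear form whose matrix is a positive multiple of $(\partial_{u_i}\partial_{v_j}P)(u,v)$. As a quadratic form it has at most one positive eigenvalue, so this matrix has rank at most one. Euler's identity then gives $P\,\partial_{u_i}\partial_{v_j}P=\partial_{u_i}P\,\partial_{v_j}P$.

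Hence $\partial_{u_i}\partial_{v_j}\log P=0$, and $P$ factors. Each factor is, up to a positive constant, a derivative of $P$.
\end{proof}

\begin{lemma}\label{lem:power}
Let $\eta_1,\ldots,\eta_r$ be nef vectors with sum $L$ in a Lorentzian space $V$ of degree $d$. Let $\Gamma$ be a monomial of degree $k$ in the $\eta_i$.
\begin{enumerate}
\item If $\nd L\le k$, then $\Gamma$ is a multiple of $L^k$.
\item If $\nd L\ne k+1$ and $zL^k\equiv0$, then $z\Gamma\equiv0$.
\item Suppose $k\le d-2$ and $\nd L=k+1$. Let $p$ be a form of degree $k$ with non-negative coefficients in which $\Gamma$ occurs. If $zp(\eta)\equiv0$, then $(z-cL)\Gamma\equiv0$ for some $c\in\R$. In particular $z\Gamma$ is a multiple of $L^{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume $\nd L=k$. Apply Lemma \ref{lem:factor} to $\int(\sum u_i\eta_i+\sum v_j\theta_j)^d$, where the $\theta_j$ form a nef basis of $V$. This proves (1), and hence (2) when $\nd L\le k$. For the remaining statements assume first that $d=k+2$.

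In (2) we now have $\nd L=d$. Suppose $zL\Gamma'\equiv0$, where $\Gamma'$ is a monomial of degree $k-1$ in $L$ and the $\eta_i$. Each form $Q_i:=Q_{\eta_i\Gamma'}$ satisfies $Q_i(z,L)=0$, and by \eqref{eq:extend} either $Q_i=0$ or $Q_i(L)>0$. Since $\sum Q_i(z)=0$, Lemma \ref{lem:index} gives $z\eta_i\Gamma'\equiv0$ for all $i$. Repeating this $k$ times proves (2).

In (3) we may assume $\Gamma\not\equiv0$. By (1) and \eqref{eq:extend}, $Lp(\eta)$ is a positive multiple of $L^{k+1}$, and so is $L\Gamma'$ for each monomial $\Gamma'\not\equiv0$ of $p$. Hence $Q_{\Gamma'}(z,L)=0$, and so $Q_{\Gamma'}(z)\le0$. As $\int z^2p(\eta)=0$, all these are equalities, and Lemma \ref{lem:index} applies.

For general $d$, take an interior nef vector $h$ and work in $h^{d-k-2}V$. We obtain $(z-cL)\Gamma h^{d-k-2}\equiv0$, with $c=0$ in case (2). Write $h$ as a sum of nef vectors spanning $V$. The case of (2) already proved, applied in $\Gamma V$, gives $(z-cL)\Gamma\equiv0$.
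\end{proof}

For $k\le d-2$ define
$$W(L,k):=\begin{cases}\ker L^k\oplus\R L&\text{if }\nd L=k+1,\\ \ker L^k&\text{otherwise.}\end{cases}$$
By Lemma \ref{lem:power}, in the first case $W(L,k)$ contains each $\eta_i$, and monomials of degree $k$ map it into $\R L^{k+1}$. In the second case they kill it. Monomials of degree $k+1$ kill it in both cases.

\subsection{Initial forms}
Let $f\neq0$ be dually Lorentzian of degree $d-2$ and let $\omega_1,\ldots,\omega_e$ be nef. From now on we write
$$m(I):=\ord_If,\qquad\rho(I):=\nd\omega_I,$$
and we call $I$ \emph{critical} if $\rho(I)=m(I)+1$. Since the support of $f$ is M-convex, $m$ is supermodular.

Lemma \ref{lem:factor}, applied to $f^\vee$, shows that the terms of $f$ of degree $m(I)$ in the variables indexed by $I$ form a product $f_If^I$. The factors are dually Lorentzian, in the variables indexed by $I$ and by its complement $I^c$ respectively. Set
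$$\cN_I:=\ker\omega_I^{m(I)},\qquad \cK_I:=W(\omega_I,m(I))\cap\ker f(\omega).$$

\begin{lemma}\label{lem:KI}\
\begin{enumerate}
\item We have $f(\omega)\not\equiv0$ if and only if $\rho(I)\ge m(I)$ for all $I$. No $\omega_i$ lies in $\ker f(\omega)$ if and only if $\rho(I)>m(I)$ for all $I$.
\item If $I$ is not critical then $\cK_I=\cN_I$. If $I$ is critical then $f(\omega)$ maps $W(\omega_I,m(I))$ into $\R\,\omega_I^{m(I)+1}f^I(\omega)$, and $\cK_I+\R\omega_I=\cN_I\oplus\R\omega_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The support of $f$ is the set of bases of the polymatroid with rank function $I\mapsto\deg f-m(I^c)$. By \eqref{eq:rado}, $f(\omega)\not\equiv0$ exactly when one of these bases is independent for $\rho$. By Edmonds' intersection theorem \cite{Ed}, the largest size of a common independent integer vector is the minimum of $\rho(I)+\deg f-m(I)$ over all subsets, including the empty one. This gives the first claim. The second is the same argument for the polynomials $x_if$.

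(2) The non-critical case is Lemma \ref{lem:power}(2). Let $I$ be critical and $z\in W(\omega_I,m(I))$. Then $zf(\omega)\equiv zf_I(\omega)f^I(\omega)$ and $zf_I(\omega)\equiv c(z)\,\omega_I^{m(I)+1}$ for a linear function $c$. Either $f_I(\omega)\equiv0$ and $c=0$, or $c(\omega_I)>0$ by \eqref{eq:extend}. The claim follows.
\end{proof}

In particular, under the hypothesis of Theorem \ref{thm:kernel} the two definitions of $\cK_I$ agree.

\subsection{Previous results for Lefschetz modules}
Fix a real vector space $V$ with a non-empty open convex cone of \emph{ample} vectors. The vectors in its closure are \emph{nef}. A \emph{Lefschetz module of degree $d$} is a finite dimensional graded $\Sym V$-module $M=\bigoplus_{l=0}^dM^l$ with an invariant symmetric pairing that puts $M^l$ and $M^{d-l}$ in duality. For every ample $h$ and $2l\le d$ we require that $h^{d-2l}:M^l\to M^{d-l}$ is bijective, and that $(-1)^l(x,h^{d-2l}x)>0$ for every non-zero $x\in M^l$ that is \emph{primitive}, meaning $h^{d-2l+1}x=0$.

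We allow $M^0=0$. Thus shifting a Lefschetz module up by $j$, and multiplying the pairing by $(-1)^j$, gives a Lefschetz module whose degree is larger by $2j$.

\begin{theorem}[Descent, \cite{CKS,Ca}]\label{thm:descent}
If $L$ is nef then $LM:=M/\ker L$, with the pairing $(x,Ly)$, is a Lefschetz module of degree $d-1$.
\end{theorem}

\begin{theorem}[Decomposition, \cite{AHL}]\label{thm:decomp}
Let $L_1,\ldots,L_k$ be nef. As a graded $\R[L_1,\ldots,L_k]$-module, $M$ is a direct sum of Lefschetz modules, of various degrees, on which all $\sum t_iL_i$ with $t_i>0$ are ample.
\end{theorem}

A \emph{K\"ahler algebra} is a commutative graded algebra $A$, with $A^0=\R$ and an ample cone in $A^1$, which is a Lefschetz module for a pairing $\int xy$. The main example is $A(X):=\bigoplus H^{l,l}_\R(X)$. Tensor products of K\"ahler algebras are K\"ahler algebras.

By descent, $A^1$ is a Lorentzian space, as in the proof of \cite[Theorem 4.6]{BH}. If $\Gamma$ is a product of nef classes and $z\in A^1$, then $\Gamma\equiv0$ implies $\Gamma=0$, and $z\Gamma\equiv0$ implies $z\Gamma=0$. Both follow from duality and the Lefschetz isomorphisms on $\Gamma A$. So for $A(X)$ the meanings of $\nd$ and $\cN_I$ are those of the Introduction.

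\section{Products of nef classes}\label{sec:products}

Let $M$ be a Lefschetz module of degree $d$. The following lemma is an instance of purity \cite{CKS} with a short direct proof.

\begin{lemma}\label{lem:two}
Let $a,b$ be nef with $h:=a+b$ ample, and let $j\ge1$. If $2l+j+1\le d$, then $\ker ab^j=\ker a+\ker b^j$ in $M^l$.
\end{lemma}
\begin{proof}
First let $j=1$ and put $n:=d-2l\ge2$. Given $x\in M^l$ with $abx=0$, choose $y\in M^l$ with $h^ny=b^nx$. Then $w:=x-y$ satisfies $h^nw=a^nx$. So $y$ is primitive in $aM$ and $w$ is primitive in $bM$. Moreover $\delta:=bx-hy=bw-ay$ is primitive in $M^{l+1}$. Expanding gives
$$(y,ah^{n-1}y)+(w,bh^{n-1}w)-(\delta,h^{n-2}\delta)=(x,abh^{n-2}x)=0.$$
After multiplication by $(-1)^l$, each of the three terms on the left is non-negative. Hence they vanish, and $ay=bw=0$.

For $j>1$, this case applied to $b^{j-1}M$ gives $\ker ab^j=\ker ab^{j-1}+\ker b^j$. Now use induction.
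\end{proof}

For nef $L$ put
$$W_M(L,k):=\ker(L^k|_{M^1})+L\ker(L^{k+2}|_{M^0})\subset M^1.$$
For a K\"ahler algebra this is $W(L,k)$. If $L$ is ample, the Lefschetz decomposition shows that
\begin{equation}\label{eq:W}
W_M(L,k)=0\ \text{ if }d\ge k+2,\qquad W_M(L,k)=M^1\ \text{ if }d\le k+1.
\end{equation}

\begin{proposition}\label{prop:product}
Let $L_1,\ldots,L_k$ be nef and write $L^J:=\prod_{j\in J}L_j$. Then in $M^1$
$$\ker L^{[k]}=\sum_{J\subset[k]}\bigl(W_M(L_J,|J|)\cap\ker L^J\bigr).$$
\end{proposition}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Both sides respect direct sums, so by Theorem \ref{thm:decomp} we may assume that $h:=L_{[k]}$ is ample. By \eqref{eq:W} we may also assume $d\ge k+2$.

Put $a:=L_k$ and apply the inductive hypothesis to $aM$. It shows that, modulo $\ker a$, an element of $\ker L^{[k]}$ is a sum over $J\subset[k-1]$ of elements $x=u+L_Jv$ with
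$$aL^Jx=0,\qquad aL_J^{|J|}u=0,\qquad aL_J^{|J|+2}v=0.$$
The space $\ker a$ lies in the right hand side. If $J\ne[k-1]$ then so does $x$, by the inductive hypothesis for the classes indexed by $J\cup\{k\}$.

Now let $J=[k-1]$ and $b:=L_J$. By Lemma \ref{lem:two} we may change $u$ and $v$ by elements killed by $a$ so that $b^{k-1}u=0$ and $b^{k+1}v=0$. Then $x\in W_M(b,k-1)$, and it remains to show that $L^Jx=0$.

Decompose $M$ with respect to $L_1,\ldots,L_{k-1}$. By \eqref{eq:W}, $x$ lies in the summands of degree at most $k$, and these vanish in degree $k+1$. Hence $bL^Jx=0$, and so $hL^Jx=0$. The module $L^JM$ has degree $d-k+1\ge3$, so $h$ is injective on its part of degree one. Thus $L^Jx=0$.
\end{proof}

\begin{corollary}\label{cor:product}
Let $L_1,\ldots,L_e$ be nef classes in a K\"ahler algebra of degree $Ne+2$. Then
$$\ker\prod_iL_i^N=\sum_{I\subset[e]}\Bigl(W(L_I,N|I|)\cap\ker\prod_{i\in I}L_i^N\Bigr).$$
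\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:product} to $N$ copies of each $L_i$. Consider a subfamily that involves exactly the classes indexed by $I$, but has fewer than $N|I|$ members. By Lemma \ref{lem:power}, its term is killed by all monomials of degree $N|I|$ in these classes. It therefore lies in the term displayed for $I$.
\end{proof}

\section{Exchange}\label{sec:exchange}

Put $\Delta(a,b):=\sum_{j=0}^Na^jb^{N-j}$. This is a Schur polynomial, hence dually Lorentzian. If $a^{N+1}\equiv b^{N+1}\equiv0$, then $\Delta(a,b)$ kills $a-b$. In this section we compare its kernel with that of $(a+b)^N$.

\subsection{Exchange of one factor}

\begin{theorem}\label{thm:exchange}
Let $a,b$ be nef vectors in a Lorentzian space of degree $N+2$, with $a^{N+1}\equiv b^{N+1}\equiv0$ and $\int(a+b)^{N+2}>0$. If $z\in\ker\Delta(a,b)$, there is a $c\in\R$ such that $z-c(a-b)$ is killed by $a^jb^{N-j}$ for all $0\le j\le N$.
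\end{theorem}
\begin{proof}
Set
$$Q_j:=Q_{a^jb^{N-j}},\qquad g_j:=\int a^jb^{N+2-j},\qquad w_j:=\int za^jb^{N+1-j}.$$
Let $p:=N+2-\nd b$ and $q:=\nd a$. By \eqref{eq:rado}, $g_j>0$ exactly when $p\le j\le q$, and we have $2\le p\le q\le N$. Likewise $Q_j\neq0$ exactly when $p-2\le j\le q$, and $b\notin\ker Q_j$ exactly when $p-1\le j\le q$.

\medskip
{\bf Step 1: } The $w_j$ vanish outside $p-1\le j\le q$, and their sum is $\int zb\,\Delta(a,b)=0$. Define $\phi_j:=g_j^{-1}\sum_{i<j}w_i$ for $p\le j\le q$. Put $\phi_j:=\phi_p$ for $j<p$ and $\phi_j:=\phi_q$ for $j>q$. Then
$$w_j=\phi_{j+1}g_{j+1}-\phi_jg_j\qquad(0\le j\le N+1).$$
Let $\delta_j:=\phi_{j+1}-\phi_j$ and $y_j:=z-\phi_{j+1}a+\phi_jb$. Substituting gives
\begin{equation}\label{eq:yj}
Q_j(y_j,b)=0,\qquad Q_j(y_j,a)=\delta_{j+1}g_{j+2}-\delta_jg_{j+1}.
\end{equation}

\medskip
{\bf Step 2: } We have $Q_j(y_j)\le0$ for all $j$. For $p-1\le j\le q$ this is Lemma \ref{lem:index} with $v=b$. For $j=p-2$ use $v=a$, noting that $Q_j(a)=g_p>0$ and $\delta_{p-2}=\delta_{p-1}=0$.

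\medskip
{\bf Step 3: } The numbers $Q_j(y_j,z)=Q_j(z)-\phi_{j+1}w_{j+1}+\phi_jw_j$ sum to $\int z^2\Delta(a,b)=0$. So \eqref{eq:yj} and summation by parts give
$$\sum_{j=0}^NQ_j(y_j)=-\sum_{j=0}^N\phi_{j+1}(\delta_{j+1}g_{j+2}-\delta_jg_{j+1})=\sum_{j=p}^{q-1}\delta_j^2g_{j+1}.$$
By Step 2, all $\delta_j$ and all $Q_j(y_j)$ vanish. Thus $y_j=y:=z-\phi_p(a-b)$ for every $j$, and $Q_j(y)=Q_j(y,a+b)=0$. Since $Q_j(a+b)>0$ whenever $Q_j\ne0$, Lemma \ref{lem:index} shows that $y\in\ker Q_j$.
\end{proof}

\subsection{Models}
Let $V$ be a Lorentzian space of degree $d$ with nef vectors $\omega_1,\ldots,\omega_e$. Let $f\ne0$ be dually Lorentzian of degree $d-2$, and fix $N\ge d+e$.

\begin{definition}
A \emph{model} of $f$ is a Lorentzian space $Y$ of degree $Ne-d+2$ with nef vectors $b_1,\ldots,b_e$ such that $b_i^{N+1}\equiv0$ and $\int b^{N-\beta}=f_\beta$ for all $|\beta|=d-2$. For $\eta\in Y$ we put
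$$g_\eta:=\sum_{|\beta|=d-1}\Bigl(\int\eta\, b^{N-\beta}\Bigr)x^\beta.$$
\end{definition}

Note that $g_{b_i}=x_if$. A model always exists, because $f^\vee$ is Lorentzian: take $\R^e$ with its standard basis and positive orthant.

Fix a model and work in $Z:=V\times Y$, which has degree $Ne+2$. Put
$$L_i:=\omega_i+b_i,\qquad W_I:=W(L_I,N|I|),\qquad F:=\prod_i\Delta(\omega_i,b_i),\qquad G:=\prod_iL_i^N.$$
By \eqref{eq:extend} we have $\nd b_I=N|I|-m(I)$, and therefore
\begin{equation}\label{eq:ndL}
\nd L_I=N|I|+\rho(I)-m(I).
\end{equation}
Since $F=\sum_\beta\omega^\beta b^{N-\beta}$, for $\alpha,\gamma\in V$ and $\eta\in Y$ we have
\begin{equation}\label{eq:push}
\int_Z(\alpha+\eta)\gamma F=\int_V\bigl(\alpha f(\omega)+g_\eta(\omega)\bigr)\gamma.
\end{equation}
If $f(\omega)\not\equiv0$, then $Q_F$ is positive on some vector of $V$. In that case Lemma \ref{lem:index} gives
\begin{equation}\label{eq:lift}
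\ker f(\omega)\subset\ker F.
\end{equation}

\begin{lemma}\label{lem:kunneth}
Suppose $\rho(I)\ge m(I)$, and let $\alpha+\eta\in W_I$ with $\alpha\in V$ and $\eta\in Y$. Then $\alpha\in W(\omega_I,m(I))$ and $\ord_Ig_\eta>m(I)$. If $I$ is not critical, then $\ord_Ig_\eta>\rho(I)$.
\end{lemma}
\begin{proof}
Let $j\le\rho(I)$ and let $\Gamma$ be a monomial of degree $N|I|-j$ in the $b_i$, $i\in I$. Apply Lemma \ref{lem:power} to the vectors $\omega_i,b_i$ with $i\in I$. It shows that
$$\alpha\omega_I^j\cdot\Gamma+\omega_I^j\cdot\eta\Gamma$$
vanishes if $I$ is not critical, and is a multiple of $\omega_I^{m(I)+1}b_I^{N|I|-m(I)}$ if $I$ is critical. The two summands have different bidegrees on $V\times Y$.

Taking $j=m(I)$ and $\Gamma\not\equiv0$ gives the claim about $\alpha$. We also get $\eta\Gamma\equiv0$ for all $\Gamma$ when $j=m(I)$, and in the non-critical case when $j=\rho(I)$. For such $j$, the coefficient of $x^\beta$ in $g_\eta$ vanishes whenever $\beta(I)\le j$.
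\end{proof}

\subsection{Recursive version}
In this subsection we assume $\rho(I)>m(I)$ for all $I$. Call a product $\Omega=\Omega_1\cdots\Omega_e$ \emph{admissible} if each $\Omega_i$ is either $\Delta(\omega_i,b_i)$ or a \emph{power} $(t_i\omega_i+b_i)^N$ with $t_i>0$. Write $\Omega^I:=\prod_{i\in I}\Omega_i$.

\begin{lemma}\label{lem:step}
Let $\Omega,\Omega'$ be admissible and let $z\in\ker\Omega$.
\begin{enumerate}
\item We have $\omega_i\Omega\not\equiv0$. Each of $\int\omega_i\omega_j\Omega$ and $\int L_iL_j\Omega$ is positive if and only if no critical set contains $\{i,j\}$.
\item Suppose $\Omega$ and $\Omega'$ differ only in factors indexed by a critical set $I$, and let $i\in I$. Then $z-c\,\omega_i\in\ker\Omega'$ for some $c$.
\item Suppose $\Omega$ and $\Omega'$ differ only in the $i$-th factor, and $i$ lies in no critical set. Then $z-c(\omega_i-b_i)\in\ker\Omega'$ for some $c$. If $\Omega_i$ is a power, we may take $c=0$.
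\end{enumerate}
\end{lemma}
\begin{proof}
(1) All admissible products contain the same monomials, with positive coefficients. So these statements do not depend on $\Omega$. As $2\omega_iF\equiv L_iF$, it is enough to consider $L_iG$ and $L_iL_jG$. For these use \eqref{eq:rado} and \eqref{eq:ndL}.

(2) In the space $\Omega^{I^c}Z$ we have $\nd L_I=N|I|+1$, by (1). By Lemma \ref{lem:power}, both $z\,\Omega'^I$ and $\omega_i\Omega'^I$ are multiples of $L_I^{N|I|+1}$ in that space. The second is non-zero by (1).

(3) In the space $\Omega^{[e]\setminus\{i\}}Z$ we have $\int L_i^{N+2}>0$, by (1). Apply Theorem \ref{thm:exchange} if $\Omega_i=\Delta(\omega_i,b_i)$, and Lemma \ref{lem:power}(2) if $\Omega_i$ is a power.
\end{proof}

\begin{theorem}\label{thm:recursion}
Suppose $V$ and $Y$ are the degree one parts of K\"ahler algebras. Then
$$\ker F=\Span\{\omega_i-b_i:i\in[e]\}+\sum_I\bigl(W_I\cap\ker F^I\bigr).$$
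\end{theorem}
\begin{proof}
For an admissible $\Omega$, let $R(\Omega)$ be the span of the spaces $W_I\cap\ker\Omega^I$ and of those $\omega_i-b_i$ for which $\Omega_i=\Delta(\omega_i,b_i)$. Clearly $R(\Omega)\subset\ker\Omega$, and equality holds for $G$ by Corollary \ref{cor:product}. We pass from $G$ to $F$ one factor at a time. So assume $R(\Omega')=\ker\Omega'$, let $\Omega$ be obtained from $\Omega'$ by replacing $L_i^N$ with $\Delta(\omega_i,b_i)$, and let $z\in\ker\Omega$.

If $i\notin I$, or if $I$ is not critical, then $\Omega^I$ and $\Omega'^I$ have the same kernel on $W_I$. Hence if $i$ lies in no critical set, then $R(\Omega')\subset R(\Omega)$, and Lemma \ref{lem:step}(3) gives $z\in R(\Omega)$.

Now suppose $i$ lies in a critical set. For each critical $I\ni i$, the product $\Omega^I$ maps $W_I$ to a line and does not kill $\omega_i\in W_I$. Thus $W_I\subset R(\Omega)+\R\omega_i$, and so $R(\Omega')\subset R(\Omega)+\R\omega_i$. By Lemma \ref{lem:step}(2), $z\in R(\Omega)+\R\omega_i$. Since $\omega_i\notin\ker\Omega$, we conclude that $z\in R(\Omega)$.
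\end{proof}

\section{Schur polynomials of nef classes and the proof of Theorem \ref{thm:main}}

Write $s:=s_\lambda$ and $l_j:=\mu_j+j-1$. With $A_l:=\det(x_i^{l_j})$ and $D:=\det(x_i^{j-1})$, the bialternant formula reads $s=A_l/D$.

Let $s^{+j}$ be obtained by increasing $l_j$ by one in this formula. Call $j$ a \emph{corner} if $j=e$ or $\mu_j<\mu_{j+1}$. If $j$ is not a corner then $s^{+j}=0$. The remaining $s^{+j}$ are the non-zero Schur polynomials in $e$ variables obtained by adding one box to $\lambda$. They are linearly independent, and Pieri's rule says $x_{[e]}s=\sum_js^{+j}$.

A linear form $\ell$ for which $\ell s$ is symmetric is itself symmetric. Hence, with sums running over the corners,
\begin{equation}\label{eq:pieri}
\ell s=\sum_jc_js^{+j}\quad\Longrightarrow\quad \ell=c_ex_{[e]}\ \text{ and }\ c_j=c_e\text{ for every corner }j.
\end{equation}
Let $U$ be the span of all $x_is$ and all $s^{+j}$. Put
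$$T_I:=x_Is-\sum_{j\le|I|}s^{+j}\in U,$$
so that $T_{[e]}=0$.

\subsection{A geometric model}

\begin{proposition}\label{prop:model}
The polynomial $s$ has a model $H^{1,1}_\R(Y)$, with $Y$ a projective manifold, such that $g_\eta\in U$ for every $\eta$.
\end{proposition}
\begin{proof}
Let $\cS$ be the tautological bundle on $\Grass:=\Grass(e,\C^{N+1})$. Let $\pi:P\to\Grass$ be the fibre product of $e$ copies of the bundle of lines in $\cS$. The natural map $\sigma:P\to(\P^N)^e$ is an isomorphism over the set of independent $e$-tuples of lines. Over this set $\pi^*\cS$ is the sum of the $e$ tautological line bundles, and its complement has codimension $N+2-e>d-1$.

Identify $H^*((\P^N)^e,\R)$ with $\R[x_1,\ldots,x_e]/(x_i^{N+1})$. Restriction to the open set above is injective in degrees at most $2d-2$. It follows that
\begin{equation}\label{eq:corr}
\sigma_*\pi^*p(\cS^*)=p(x)\quad\text{for symmetric }p\text{ of degree at most }d-1,
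\end{equation}
where $p(\cS^*)$ denotes $p$ evaluated at the Chern roots.

Let $C\subset\Grass$ be a Schubert variety with class $s(\cS^*)$, and let $\tilde C\to C$ be a projective resolution. Put $Y:=\tilde C\times_{\Grass}P$, and let $b_i$ be the pull-back of $x_i$. By \eqref{eq:corr}, the class of $Y$ pushes forward to $s$ in $(\P^N)^e$. So we have a model, and $g_\eta$ is the push-forward of $\eta$.

The space $H^2(Y,\R)$ is spanned by the $b_i$ and by classes from $\tilde C$. We know that $g_{b_i}=x_is$. A class from $\tilde C$ pushes forward to a class on $\Grass$ in the image of $H_{2\dim C-2}(C,\R)$. This group is spanned by the Schubert varieties of codimension one in $C$, whose classes are the $s^{+j}(\cS^*)$. Applying \eqref{eq:corr} again gives $g_\eta\in U$.
\end{proof}

\subsection{Orders of vanishing}

\begin{lemma}\label{lem:order}
Let $|I|=k$ and $g\in U$.
\begin{enumerate}
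\item We have $\ord_Is=m_k$.
\item If $\ord_Ig>m_k$, then $g=\ell s-\sum_{j\le k}c_js^{+j}$ with $\ell$ a linear form in the $x_i$, $i\in I$.
\item If $\ord_Ig>m_k+1$, then $g\in\R T_I$.
\item If $k<e$, then $\ord_IT_I=r_k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry assume $I=[k]$. Expand $A_l$ and $D$ along the first $k$ rows. In each, the term of lowest order comes from the first $k$ columns. So the initial form of $s$ is $s's''$, where $s'$ is the Schur polynomial in $x_1,\ldots,x_k$ attached to $\mu_1,\ldots,\mu_k$, and $s''$ is the one in the other variables attached to $\mu_{k+1},\ldots,\mu_e$. This proves (1).

In the same way, for a corner $j>k$ the polynomial $s^{+j}$ has order $m_k$ and initial form $s'(s'')^{+j}$. For a corner $j\le k$ it has order $m_k+1$ and initial form $(s')^{+j}s''$.

For (2) we may assume $k<e$. Write $g=(\ell'+\ell'')s-\sum c_js^{+j}$, where $\ell'$ and $\ell''$ involve the variables indexed by $I$ and by $I^c$. The vanishing of the terms of order $m_k$ says $\ell''s''=\sum_{j>k}c_j(s'')^{+j}$. By \eqref{eq:pieri} for $s''$, we get $\ell''=c_ex_{I^c}$ and $c_j=c_e$ for all corners $j>k$. Subtracting $c_eT_{[e]}=0$ puts $g$ in the required form.

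For (3), write $g$ as in (2). The vanishing of the terms of order $m_k+1$ says $\ell s'=\sum_{j\le k}c_j(s')^{+j}$. This sum runs over corners of $s$, which are also corners of $s'$. By \eqref{eq:pieri} for $s'$, there is a $c$ with $\ell=cx_I$ and all these $c_j$ equal to $c$. Thus $g=cT_I$.

For (4), expanding the determinants gives
$$D\,T_I=\sum_{\tau\in\mathfrak S_e}\operatorname{sgn}(\tau)\,(x_I-x_{\tau(I)})\prod_jx_{\tau(j)}^{l_j}.$$
The terms with $\tau(I)=I$ vanish. Among the others, the lowest order occurs exactly when $\tau^{-1}(I)=\{1,\ldots,k-1,k+1\}$. In that case $x_I-x_{\tau(I)}=x_{\tau(k+1)}-x_{\tau(k)}$, with $\tau(k)\notin I$. So the terms of lowest order add up to
$$\pm A_{(l_1,\ldots,l_{k-1},l_{k+1})}(x_1,\ldots,x_k)\;A_{(l_k+1,l_{k+2},\ldots,l_e)}(x_{k+1},\ldots,x_e).$$
Both exponent sequences increase strictly, so this is non-zero. Since $\ord_ID=\binom k2$, we obtain
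$$\ord_IT_I=l_1+\cdots+l_{k-1}+l_{k+1}-\tbinom k2=r_k+1.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}
The two forms of the hypothesis are equivalent by Lemma \ref{lem:KI}(1). Let $\cK$ denote the right hand side of the formula. If $I$ is small, then $T_I(\omega)=0$ by Lemma \ref{lem:order}(4). Since $(x_I-x_J)s=T_I-T_J$ when $|I|=|J|$, we have $\cK\subset\ker s(\omega)$.

Conversely let $\alpha\in\ker s(\omega)$. Observe that the cardinality $k$ of a small set is a corner, because $m_k<r_k$ forces $\mu_k<\mu_{k+1}$.

\medskip
{\bf Step 1: } Use the model of Proposition \ref{prop:model}. By \eqref{eq:lift} and Theorem \ref{thm:recursion},
$$\alpha=\ell(\omega)-\ell(b)+\sum_I(\alpha_I+\eta_I),\qquad\alpha_I+\eta_I\in W_I\cap\ker F,$$
where $\ell$ is a linear form, the $\alpha_I$ come from $X$ and the $\eta_I$ from $Y$. Put $g_I:=g_{\eta_I}\in U$. Separating the two components and using \eqref{eq:push} gives
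\begin{equation}\label{eq:three}
\alpha=\ell(\omega)+\sum_I\alpha_I,\qquad \ell s=\sum_Ig_I,\qquad \alpha_Is(\omega)+g_I(\omega)=0.
\end{equation}
Lemmas \ref{lem:KI}, \ref{lem:kunneth} and \ref{lem:order} now tell us the following.
\begin{itemize}
\item If $J$ is not critical, then $\alpha_J\in\cK_J$ and $\ord_Jg_J>\rho(J)\ge m_{|J|}+2$. Hence $g_J=c_JT_J$, and we may take $c_J=0$ unless $J$ is small.
\item If $I$ is critical, then $\alpha_I\in\cK_I+\R\omega_I$. Also $g_I=\ell_Is-\sum_{j\le|I|}c_{I,j}s^{+j}$, where $\ell_I$ involves only the variables indexed by $I$.
\end{itemize}

\medskip
{\bf Step 2: } Suppose $\alpha$ is congruent modulo $\cK$ to a linear combination of the $\omega_i$ indexed by a single critical set $I_0$. That combination lies in $W(\omega_{I_0},m_{|I_0|})\cap\ker s(\omega)=\cK_{I_0}$, so $\alpha\in\cK$. In particular we are done if $[e]$ is critical.

We may therefore assume that the largest cardinality $k_0$ of a critical set is less than $e$, where $k_0:=0$ if there is no critical set. Then $s^{+e}$ occurs in none of the expressions for the $g_I$. Apply \eqref{eq:pieri} to the second equation of \eqref{eq:three}. It gives
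$$\ell=\sum_{I\text{ critical}}\ell_I+\sum_Jc_Jx_J,\qquad \sum_{|J|\ge j}c_J=0\ \text{ for every corner }j>k_0,$$
with $J$ running over the small non-critical sets. Hence $\sum_{|J|=k}c_J=0$ for all $k>k_0$. Consequently $\alpha$ is congruent modulo $\cK$ to
\begin{equation}\label{eq:rest}
\sum_{I\text{ critical}}\bigl(\alpha_I+\ell_I(\omega)\bigr)+\sum_{|J|\le k_0}c_J\omega_J.
\end{equation}

\medskip
{\bf Step 3: } Suppose there is no corner $j\le k_0$. Then the second sum in \eqref{eq:rest} is empty, and $g_I=\ell_Is$ for every critical $I$. The last equation of \eqref{eq:three} shows that $\alpha_I+\ell_I(\omega)\in\cK_I$. So $\alpha\in\cK$.

\medskip
{\bf Step 4: } Suppose there is a corner $j\le k_0$, so that $\mu_1<\mu_{k_0+1}$. Let $I_0$ be critical of cardinality $k_0$. We claim that $I_0$ contains every set $J$ of cardinality $k\le k_0$ that is small or critical. By \eqref{eq:rest} and the start of Step 2, this finishes the proof.

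Assume that $n:=|J\setminus I_0|\ge1$. We first check that
\begin{equation}\label{eq:submod}
\rho(J)-\rho(J\cap I_0)\le n\,\mu_{k_0+1}.
\end{equation}
\begin{itemize}
\item If $J$ is small, the left side is at most $r_k-m_{k-n}$. This is a sum of $n$ of the numbers $\mu_1,\ldots,\mu_{k+1}$.
\item If $J$ is critical and meets $I_0$, the left side is at most $m_k-m_{k-n}$.
\item If $J$ is critical and disjoint from $I_0$, then $n=k$ and the left side is $m_k+1$. Here we use $\mu_1<\mu_{k_0+1}$.
\end{itemize}
Submodularity and \eqref{eq:submod} give
$$\rho(I_0\cup J)\le m_{k_0}+1+n\,\mu_{k_0+1}\le m_{k_0+n}+1.$$
So $I_0\cup J$ is critical, contradicting the definition of $k_0$. \qed

\subsection{Proof of the K\"ahler case of Theorem \ref{thm:main}}
Suppose (a) and (b) hold. Each $\omega_I$ is non-zero, so (a) gives $\rho(I)>m_{|I|}$. Thus Theorem \ref{thm:kernel} applies. By Lemma \ref{lem:KI} we have $\dim\cK_I=\dim\cN_I=0$, so $Q_{s(\omega)}$ is non-degenerate. It has at most one positive eigenvalue and is positive on K\"ahler classes. Hence $s(\omega)$ has the Hodge-Riemann property.

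Conversely suppose $\ker s(\omega)=0$. Then Theorem \ref{thm:kernel} applies again, and $\dim\cN_I=\dim\cK_I=0$, which is (a). If $I\ne J$ were small sets of the same cardinality $k$, we would have $\omega_I=\omega_J$. Then
$$\rho(I\cup J)=\rho(I)\le r_k\le m_{k+1}\le m_{|I\cup J|},$$
which contradicts Lemma \ref{lem:KI}(1). This proves (b). \qed

\subsection{Proof of the linear case of Theorem \ref{thm:main}}
Let $X$ be the quotient of $E$ by a lattice. Its cohomology is the algebra of forms on $E$, and semipositive forms give nef classes. So it suffices to prove the following: if $m\ge1$ and $\omega$ is semipositive of rank $r\ge1$, then $\omega^m$ is injective on $(1,1)$-forms if and only if $r\ge m+2$.

Write $E=E_1\oplus E_2$, where $E_2$ is the null space of $\omega$. Then
$$\textstyle\bigwedge^{1,1}E^*=\bigoplus_{0\le p,q\le1}\bigwedge^{p,q}E_1^*\otimes\bigwedge^{1-p,1-q}E_2^*,$$
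and $\omega$ acts on the first factors. If $r\ge m+2$, injectivity follows from the Hard Lefschetz Theorem on $E_1$. If $r\le m+1$, then $\bigwedge^{m+1,m+1}E_1^*$ has smaller dimension than $\bigwedge^{1,1}E_1^*$, so injectivity fails. \qed

\medskip
On a projective manifold the spaces $\cN_I$ can be described by divisors.

\begin{corollary}
Let $X$ be projective and let $\omega_1,\ldots,\omega_e$ be non-zero nef classes with $\nd\omega_I\ge m_{|I|}+2$ whenever $m_{|I|}>0$. Then $\ker s_\lambda(\omega)$ is spanned by the classes of the prime divisors that $s_\lambda(\omega)$ kills, together with the differences $\omega_I-\omega_J$ for small sets of equal cardinality.
\end{corollary}
\begin{proof}
If $m_{|I|}=0$ then $\cK_I=0$. Otherwise $\cK_I=\cN_I$ is the kernel of $\omega_I^{m_{|I|}}h^{d-2-m_{|I|}}$, with $h$ ample. Any $k\ge1$ of the $d-2$ factors have a sum of numerical dimension at least $k+2$. On a projective manifold, the kernel of such a product is spanned by classes of prime divisors \cite{HX2,Hu}. Now apply Theorem \ref{thm:kernel}.
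\end{proof}

\section{Dually Lorentzian polynomials}

For a general dually Lorentzian polynomial we have no K\"ahler algebra to serve as a model. The next result lets us change the polynomial instead.

\begin{proposition}\label{prop:support}
Let $f,g$ be non-zero dually Lorentzian polynomials of degree $d-2$ with the same support. Let $\omega_1,\ldots,\omega_e$ be nef vectors, with span $S$, in a Lorentzian space $V$ of degree $d$.
\begin{enumerate}
\item We have $\ker f(\omega)\subset\ker g(\omega)+S$.
\item Suppose $\rho(I)\ge m(I)+2$ for all $I$. Then for each $\alpha\in\ker f(\omega)$ there is a linear form $\ell$ such that $\alpha-\ell(\omega)\in\ker g(\omega)$ and each monomial of $\ell f$ vanishes at $\omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf Step 1: } Suppose $\rho(I)\le m(I)$ for some $I$. By Lemma \ref{lem:power}(1),
$$f(\omega)\equiv c\,\omega_I^{m(I)}f^I(\omega),\qquad g(\omega)\equiv c'\omega_I^{m(I)}g^I(\omega).$$
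Either both classes vanish, or $c,c'>0$. In the latter case (1) follows by induction on $e$, applied to $f^I$ and $g^I$ in $\omega_I^{m(I)}V$. The case of no variables is trivial.

So assume $\rho(I)>m(I)$ for all $I$. As $\rho-m$ is submodular, two critical sets that meet have a critical union. Hence the maximal critical sets $I_1,\ldots,I_r$ are disjoint. Choose $i_k\in I_k$.

\medskip
{\bf Step 2: } Take any model of $f$, and for $t\in\R_{>0}^e$ put $G_t:=\prod_i(t_i\omega_i+b_i)^N$. Let $\alpha\in\ker f(\omega)$. By \eqref{eq:lift} and Lemma \ref{lem:step}, there is an element
$$z=\alpha'+\ell(b)\in\ker G$$
with $\alpha'\in\alpha+S$ and $\ell$ a linear form. If $r=0$ then $\alpha'=\alpha-\ell(\omega)$.

We claim that there are functions $c_k(t)$, with $c_k$ depending only on the $t_i$ for $i\in I_k$, such that
\begin{equation}\label{eq:transport}
z-\sum_kc_k(t)\,\omega_{i_k}\in\ker G_t\quad\text{for all }t.
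\end{equation}
By Lemma \ref{lem:step}(3), $\ker G_t$ does not depend on the $t_i$ with $i\notin\bigcup I_k$. For $J\subset[r]$, let $G_J$ be obtained from $G_t$ by setting $t_i=1$ for all $i\notin\bigcup_{k\in J}I_k$. Using Lemma \ref{lem:step}(2), define $c_k$ by the condition $z-c_k\omega_{i_k}\in\ker G_{\{k\}}$.

We show by induction on $|J|$ that $z_J:=z-\sum_{k\in J}c_k\omega_{i_k}$ lies in $\ker G_J$. Let $k\ne l$ belong to $J$. By the inductive hypothesis and Lemma \ref{lem:step}(2), there are $u,v\in\R$ such that $z_J-u\,\omega_{i_k}$ and $z_J-v\,\omega_{i_l}$ both lie in $\ker G_J$. Pair their difference with $\omega_{i_l}$. By Lemma \ref{lem:step}(1) we have $\int\omega_{i_l}^2G_J=0$ and $\int\omega_{i_k}\omega_{i_l}G_J>0$. So $u=0$, which proves \eqref{eq:transport}.

\medskip
{\bf Step 3: } For a polynomial $p=\sum p_\beta x^\beta$ write $p_t:=\sum\binom N\beta p_\beta t^\beta x^\beta$, where $\binom N\beta:=\prod_i\binom N{\beta_i}$. Pair \eqref{eq:transport} with vectors of $V$, and factor the initial forms as in Lemma \ref{lem:KI}(2). We get
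\begin{equation}\label{eq:identity}
\alpha'f_t(\omega)+(\ell f)_t(\omega)\equiv\sum_kc_k(t)\,\omega_{i_k}f_t(\omega)\equiv\sum_k\psi_k(t)\,\omega_{I_k}^{m(I_k)+1}(f^{I_k})_t(\omega),
\end{equation}
where $\psi_k$ again depends only on the $t_i$ with $i\in I_k$.

If $r=0$ the right side is zero. Comparing coefficients of $t$ then shows that each monomial of $\ell f$ vanishes at $\omega$, and that each monomial of $f$ kills $\alpha'$. This proves (2).

\medskip
{\bf Step 4: } For each $0\le j\le N$ fix a finite linear combination $\Lambda_j$ of evaluations at positive numbers which extracts the $j$-th coefficient of any one-variable polynomial of degree at most $N$. Let $\beta$ lie in the support of $f$, and apply $\Lambda_{\beta_1}\otimes\cdots\otimes\Lambda_{\beta_e}$ to \eqref{eq:identity}.

The left side becomes $\binom N\beta f_\beta\,\alpha'\omega^\beta$. The $k$-th term on the right becomes zero unless $\beta(I_k)=m(I_k)$. In that case $f_\beta$ is the product of the corresponding coefficients of $f_{I_k}$ and $f^{I_k}$. Dividing, we obtain
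$$\alpha'\omega^\beta\equiv\sum_{k:\ \beta(I_k)=m(I_k)}\chi_k(\beta|_{I_k})\,\omega_{I_k}^{m(I_k)+1}\prod_{i\notin I_k}\omega_i^{\beta_i}$$
for certain functions $\chi_k$.

Multiply by $g_\beta$ and sum over $\beta$. Since the initial forms of $g$ also factor, $\alpha'g(\omega)$ is a linear combination of the classes $\omega_{I_k}^{m(I_k)+1}g^{I_k}(\omega)$. By Lemma \ref{lem:KI}, $\omega_{i_k}g(\omega)$ is a non-zero multiple of the $k$-th of these. Hence $\alpha'\in\ker g(\omega)+S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
If $f(\omega)=0$, then by Lemma \ref{lem:KI}(1) some $\cN_I$ is all of $H^{1,1}_\R(X)$, and there is nothing to prove. So assume $f(\omega)\ne0$.

We first construct a dually Lorentzian polynomial $g$, with the same support as $f$, such that
\begin{equation}\label{eq:g}
\ker g(\omega)\subset\sum_IW(\omega_I,m(I)).
\end{equation}
Consider the subsets of $[e]\times[N]$ that, for some $\beta$ in the support of $f$, have $N-\beta_i$ elements in the $i$-th row for every $i$. By M-convexity they are the bases of a loopless matroid. Its augmented Chow ring is a K\"ahler algebra \cite{BHMPW}. This ring has a nef class $y_p$ for each element $p$ of the ground set. A product of these classes of top degree has integral $1$ if its indices are distinct and form a basis, and $0$ otherwise \cite{EL}.

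Let $b_i$ be the sum of the $y_p$ in the $i$-th row. We obtain a model $Y$ of a dually Lorentzian polynomial $f^0$ with the same support as $f$. Put
$$g:=\sum_\beta\binom N\beta f^0_\beta\, x^\beta.$$
For any Lorentzian space $V$ and nef vectors $\omega_i\in V$, integrating $G=\prod(\omega_i+b_i)^N$ over $Y$ gives $g(\omega)$. Taking the $\omega_i$ to be the hyperplane classes on $(\P^N)^e$ shows that $g^\vee$ is Lorentzian. So $g$ is dually Lorentzian.

Return to the given classes on $X$. Exactly as in \eqref{eq:lift}, we have $\ker g(\omega)\subset\ker G$. Corollary \ref{cor:product} and Lemma \ref{lem:kunneth} now give \eqref{eq:g}.

\medskip
{\bf (1)} The inclusion $\subset$ follows from Proposition \ref{prop:support}(1) and \eqref{eq:g}. The inclusion $\supset$ is Lemma \ref{lem:KI}(2).

\medskip
{\bf (2)} Since $f(\omega)\neq0$, the Hodge-Riemann property is equivalent to $\ker f(\omega)=0$. If this kernel vanishes, then so does every $\cN_I$, because $\dim\cN_I\le\dim\cK_I$ by Lemma \ref{lem:KI}(2). Conversely, if every $\cN_I$ vanishes then $\ker f(\omega)\subset S$ by (1).

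\medskip
{\bf (3)} There are no critical sets, so $W(\omega_I,m(I))=\cN_I\subset\ker f(\omega)$ for all $I$. The classes $\ell(\omega)$ in the statement clearly lie in $\ker f(\omega)$. The reverse inclusion follows from Proposition \ref{prop:support}(2) and \eqref{eq:g}.
\end{proof}

\end{document}
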